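\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PNP}{\mathrm{P}^{\mathrm{NP}}}

\begin{document}
\title{Hardness of path-following equilibrium selection:\\ a general principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conjecture that the equilibrium found by a path-following method is PSPACE-hard to compute, whichever method is used \citep{GPS,Goldberg}. We prove it for all methods for two-player games that obey one ordinal condition, a weakening of payoff monotonicity. These include the Lemke--Howson algorithm, the tracing procedures, the global Newton method, and the regular quantal response homotopies. Hardness appears already in games that strict dominance reduces to a $2\times2$ coordination game. In a second family of games it persists when the method picks a sparse starting point after reading the payoffs. Some condition on the method is necessary: the unrestricted conjecture fails unless $\PNP=\mathrm{PSPACE}$.
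\end{abstract}

\section{Introduction}\label{Sec:intro}

This paper concerns the complexity of the equilibrium that a path-following method selects in a two-player game. We adapt a counting argument with which \citet{VB} analyzed auctions, and show that a single ordinal property of the path makes the selection PSPACE-hard. There are two lessons. First, hardness belongs to a whole class of methods and owes nothing to their details. Second, it does not come from the difficulty of finding an equilibrium, for it arises in games whose equilibria are obvious.

A path-following method begins at a strategy profile that is easy to describe and deforms it continuously into a Nash equilibrium. The initial profile may be a pure action, a prior belief, or uniform play. Such methods serve both as algorithms \citep{LH,GW} and as theories of which equilibrium will be played \citep{HS,MP}.

\citet{GPS} proved that the outputs of the Lemke--Howson algorithm, the linear tracing procedure, and three related algorithms are PSPACE-complete to compute. They suggested that a general principle is at work. \citet{Goldberg} stated it as a conjecture: every path-following algorithm for a PPAD-complete problem has a PSPACE-complete output. He also conjectured that a more general principle explains why Lemke--Howson stays hard when it is free to choose its initial label.

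We begin by observing that the first conjecture asks for too much. Exhaustive search can be disguised as path following, so the conjecture implies $\PNP=\mathrm{PSPACE}$ (Proposition~\ref{Prop:unrestricted}). The real question is therefore which property of the methods in actual use makes them hard. It must be weak enough to be shared by pivoting, tracing, and noisy best responses, and strong enough to force a computation on all of them.

We find the answer in a relaxation of payoff monotonicity, the requirement that better actions be played at least as often as worse ones. Fix a numbering of each player's actions. Call a profile \emph{ordered} if no action is played more often than a strictly better action \emph{with a smaller number}. Call it $k$-ordered if this holds after disregarding at most $k$ actions of each player. The classical methods travel through such profiles (Proposition~\ref{Prop:methods}).

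Our main results say that this is enough. From a quantified Boolean formula we build a game that iterated strict dominance reduces to a $2\times2$ coordination game. Its two strict equilibria stand for ``true'' and ``false.'' Every ordered path from a starting profile to an equilibrium ends at the one that gives the value of the formula, and is exponentially long (Theorem~\ref{Thm:one}). For each $k$, a variant of the game has the same effect on all $k$-ordered paths (Theorem~\ref{Thm:two}). This covers methods that inspect the game before choosing a label, or a prior supported on $k$ actions. Both results tolerate errors of inverse polynomial size. Thus, for two-player games, we obtain a general principle that includes the freedom of starting point that Goldberg asked about.

Sec.~\ref{Sec:literature} reviews earlier work and Sec.~\ref{Sec:model} gives the definitions. Sec.~\ref{Sec:results} states the results, explains them, and draws their consequences. Sec.~\ref{Sec:discussion} examines their limits and Sec.~\ref{Sec:conclusion} closes. The proofs are collected in the Appendix.

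\section{Related literature}\label{Sec:literature}

The closest work is \citet{GPS}. They build a reduction for linear tracing and adapt it to each further algorithm. In their games the equilibria encode solutions of an instance of \textsc{End of Line}, the problem that defines PPAD. We go further in three ways. One reduction covers every method that satisfies an axiom. The equilibria of our games are known in advance. And the freedom to choose a label is extended to any sparse prior or sparse perturbation. \citet{Goldberg} proved PSPACE-completeness for the path-following solution of two-dimensional Sperner problems, by a recursive reduction from quantified formulas. \citet{APR} and \citet{FS} obtained results of this kind for pivoting rules of the simplex method.

The classical methods are known to share another property: generically they end at an equilibrium of index $+1$. \citet{KPPY} show that finding such an equilibrium is PPADS-complete. Since PPADS consists of NP search problems, the index cannot account for PSPACE-hardness unless $\mathrm{NP}=\mathrm{PSPACE}$.

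\citet{SvS} constructed games in which all Lemke--Howson paths are exponentially long. \citet{CDT} ruled out polynomial smoothed complexity for all algorithms unless PPAD has randomized polynomial-time algorithms, and \citet{BBHR} extended this to perturbations of constant size. Our bound on the length of paths is unconditional and applies to all ordered methods, but it allows only perturbations of inverse polynomial size.

We take two ideas from \citet{VB}. One is to replace a parametric model by an ordinal restriction that many models share; see also \citet{GHP} and \citet{GL}. The other is to bound the probability of an action by counting the actions that are better. They use it to show that the number of bids outside the equilibrium range determines the bias of an auction. They do not consider paths or computation.

Several auxiliary devices are also borrowed. Simulating a circuit with blocks of actions, balanced by a hide-and-seek game, is due to \citet{DGP} and \citet{CDT}. Having one player imitate the other follows \citet{MT}. Computing a value, storing it, and undoing the computation is the technique of \citet{Bennett}. Quantifier gadgets with latches appear in \citet{HD}, and our latch is the Muller C-element of asynchronous circuit design.

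\section{Model}\label{Sec:model}

A game $\Gamma$ has two players. Player $i$ has actions $1,\dots,N_i$, and payoffs are rational. A profile of mixed strategies is $\sigma=(\sigma_1,\sigma_2)$. The expected payoff of action $a$ for player $i$ is $U_i(a|\sigma_{-i})$. The \emph{centroid} is the profile in which both players randomize uniformly. In an \emph{$\eps$-Nash equilibrium} no player can gain more than $\eps$ by deviating. We write $\|\cdot\|$ for the $\ell_1$ norm.

\begin{definition}
Let $k\geq0$ be an integer and $\eps\geq0$. A profile $\sigma$ is \emph{$(k,\eps)$-ordered} if each player $i$ has a set $E_i$ of at most $k$ \emph{exempt} actions such that, for all actions $a<b$ outside $E_i$,
\[U_i(a|\sigma_{-i})>U_i(b|\sigma_{-i})+\eps\quad\Longrightarrow\quad\sigma_i(b)\leq\sigma_i(a)+\eps.\]
It is \emph{$k$-ordered} if this holds with $\eps=0$.
\end{definition}

The exempt sets may depend on the game and on the profile. Every Nash equilibrium is $0$-ordered. So is every profile that is weakly payoff monotone in the sense of \citet{VB}, i.e., in which an action played more often than another has a higher payoff.

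\begin{definition}
A profile $\sigma$ is \emph{$k$-initial} if, for at least one player $i$, $\sigma_i(a)$ is nonincreasing in $a$ outside some set of at most $k$ actions.
\end{definition}

The centroid is $0$-initial. A profile in which some player uses at most $k$ actions is $k$-initial.

\begin{definition}
A \emph{$k$-ordered method} assigns to each game a Nash equilibrium, its \emph{output}, that lies in a connected set of $k$-ordered profiles together with some $k$-initial profile.
\end{definition}

A method may use any other numbering of actions that depends only on $(N_1,N_2)$ and is computable in polynomial time, since our reductions can relabel actions to match. We assume no smoothness or genericity. If a path branches, any branch may be followed.

Numerical implementations take discrete steps and make errors. We therefore prove our results for the following weaker notion.

\begin{definition}
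A \emph{$(k,\eps)$-walk} with $T$ steps is a sequence $\sigma^0,\dots,\sigma^T$ of $(k,\eps)$-ordered profiles such that $\sigma^0$ is $k$-initial, $\sigma^T$ is an $\eps$-Nash equilibrium, and $\|\sigma^{t+1}-\sigma^t\|\leq\eps$ for each $t<T$.
\end{definition}

A \emph{formula} is an expression $\Phi=Q_1b_1\cdots Q_nb_n\,\varphi(b_1,\dots,b_n)$, where each $Q_r$ is $\forall$ or $\exists$ and $\varphi$ is propositional. Its length is $|\Phi|$. Let $s^*=+1$ if $\Phi$ is true and $s^*=-1$ otherwise. Deciding whether $\Phi$ is true is PSPACE-complete \citep{SM}.

\section{Results}\label{Sec:results}

\subsection{Path-following methods and ordered profiles}

We first dispose of the unrestricted conjecture. An instance of \textsc{End of Line} is a directed graph, described by circuits, with in- and out-degrees at most one and a distinguished vertex that has an outgoing arc and no incoming arc. A solution is any other vertex with exactly one incident arc. \citet{Goldberg} defines a \emph{path-following algorithm} for a search problem by a polynomial-time reduction to \textsc{End of Line}. The algorithm follows the path that leaves the distinguished vertex and decodes its endpoint.

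\begin{proposition}\label{Prop:unrestricted}
Each problem in PPAD has a path-following algorithm whose output can be computed in polynomial time with an NP oracle. If that output is PSPACE-hard to compute, then $\PNP=\mathrm{PSPACE}$.
\end{proposition}

The algorithm in this elementary result pays no attention to incentives. The classical methods do, and they combine incentives with a prior or a bonus in the following way.

\begin{proposition}\label{Prop:methods}
For each player $i$, let $\pi_i$ be a mixed strategy and $\theta_i$ a vector of bonuses, both nonincreasing outside a common set of at most $k$ actions. Suppose that $\sigma_i=(1-t_i)\pi_i+t_i\rho_i$, where $t_i\in[0,1]$, and that for some $\lambda_i\geq0$ the mixed strategy $\rho_i$ satisfies
\[U_i(a|\sigma_{-i})+\lambda_i\theta_i(a)>U_i(b|\sigma_{-i})+\lambda_i\theta_i(b)\quad\Longrightarrow\quad\rho_i(a)\geq\rho_i(b)\]
for all actions $a,b$. Then $\sigma$ is $k$-ordered.
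\end{proposition}

The following methods are thus ordered; \citet{HP10} survey most of them.
\begin{enumerate}
\item \emph{Lemke--Howson} \citep{LH}. The path starts with one player choosing the action of the dropped label. Along it, every other action in use is a best response. The method is $1$-ordered however the label is chosen, and $0$-ordered if the label is a player's first action.
\item \emph{The global Newton method} \citep{GW}, run until its first equilibrium. It follows equilibria of the game with bonuses $\lambda\theta$. It starts at a large $\lambda$, where each player chooses the action with the highest bonus, and stops at $\lambda=0$. The linear homotopy of \citet{GPS} is the case in which only the first actions carry a bonus.
\item \emph{Linear and logarithmic tracing} \citep{HS}, and the algorithms that follow the linear tracing path \citep{vdET,HP01,HvdE}. Here $\pi$ is the prior, $\theta=0$, and $\rho$ is the equilibrium of the auxiliary game at time $t$. The ordered path is that of the beliefs $(1-t)\pi+t\rho$, which runs from the prior to the output.
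\item \emph{Homotopies of payoff monotone noise} that start at the centroid. These include the logit branch \citep{MP,Turocy}, its analogue for any family of regular quantal responses \citep{GHP}, vanishing control costs \citep{vanDamme}, and paths of $\eps$-proper equilibria \citep{Myerson}. All are $0$-ordered.
\end{enumerate}
In items 2 and 3, a bonus or prior chosen without looking at the payoffs gives a $0$-ordered method: number the actions in decreasing order of bonus or prior. One that is chosen after looking at the payoffs gives a $k$-ordered method, provided it is nonnegative and has at most $k$ positive entries per player.

\subsection{The complexity of ordered paths}

\subsubsection{The main theorems}

\begin{theorem}\label{Thm:one}
There is a polynomial-time algorithm that, given a formula $\Phi$ with $n$ variables, outputs a game $\Gamma$ with payoffs in $[-1,1]$, two actions of each player named $+1$ and $-1$, and a number $\eps\geq1/\mathrm{poly}(|\Phi|)$, such that:
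\begin{enumerate}
\item Four rounds of deletion of strictly dominated actions leave only the actions $+1$ and $-1$. In the remaining game each player receives a constant plus a positive premium for matching the other. In particular, $\Gamma$ has exactly three Nash equilibria.
\item Every $(0,\eps)$-walk has at least $3^n$ steps. In its last profile each player chooses $s^*$ with probability at least $9/10$.
\end{enumerate}
\end{theorem}

The reduced game treats its two strict equilibria symmetrically. The selection between them is made entirely by actions that no rational player uses, and all $0$-ordered methods make the same selection.

A method that may choose its starting action could begin at one of these pure equilibria. The next result removes that possibility.

\begin{theorem}\label{Thm:two}
There is a polynomial-time algorithm that, given a formula $\Phi$ with $n$ variables and $k\geq1$ in unary, outputs a game $\Gamma$ with payoffs in $[-1,1]$, disjoint sets of actions $F_i^{+1}$ and $F_i^{-1}$ for each player $i$, and a number $\eps\geq1/\mathrm{poly}(|\Phi|,k)$, such that:
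\begin{enumerate}
\item For each $s\in\{+1,-1\}$, the profile in which each player $i$ randomizes uniformly on $F_i^s$ is a Nash equilibrium. In every other Nash equilibrium each player gives probability $1/2$ to each of the two sets.
\item Every $(k,\eps)$-walk has at least $3^n$ steps. In its last profile each player $i$ gives probability at least $9/10$ to $F_i^{s^*}$.
\end{enumerate}
\end{theorem}

\subsubsection{The intuition}

\citet{VB} note that under payoff monotonicity an action that is no better than $q$ others has probability at most $1/(q+1)$. In their auctions these other actions are given by the rules. We manufacture them.

Give each action $K$ \emph{shadows}. A shadow pays slightly less than the original, has a small number, and looks to the opponent like a fixed neutral action. If $b$ is clearly worse than $a$, then $b$ is worse than all $K$ shadows of $a$, so its probability is at most about $1/K$. Whatever noise a method uses is thus absorbed by the shadows, and what remains is nearly a best response.

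The method still controls how much probability each player gives to neutral actions. We add a neutral action that player 1 prefers whenever player 2 is noisy. This merges the two quantities into one, player 1's neutral probability $w$. Every ordered path must now take $w$ from about one to about zero through approximate equilibria of \emph{the same} family of games.

We use $w$ as a clock. It drives a chain of $n$ further clocks, each of which goes up, down, and up again while its predecessor goes up once. On the first ascent a subformula is evaluated with a variable set to zero, and the result is stored in a latch. On the second ascent it is evaluated with the variable set to one. No exponential precision is needed, because a path with small steps cannot skip a phase. Near $w=1/2$ the value of $\Phi$ is copied into a sign that every non-neutral action carries. The players coordinate on signs, so the sign persists while the computation is undone and the circuit is abandoned.

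For Theorem~\ref{Thm:two} we split each action into many copies and make each player turn neutral when the other concentrates on a few. Exempt actions then have negligible probability whenever the computation is running.

\subsection{Ordered paths and the general principle}

\begin{corollary}\label{Cor:hard}
For each $k\geq0$, computing the output of any $k$-ordered method is PSPACE-hard. For $k=0$ this holds even for games that iterated strict dominance reduces to a $2\times2$ coordination game.
\end{corollary}

The corollary does not become easier if we accept the output of \emph{any} ordered method, and for this relaxed problem the bound is tight.

\begin{proposition}\label{Prop:complete}
Fix $k\geq0$. Every game has a Nash equilibrium that lies in the same connected component of the $k$-ordered profiles as some $k$-initial profile. Finding one is PSPACE-complete.
\end{proposition}

The lower bound on length needs no assumption from complexity theory, and it survives perturbations. In particular it does not depend on the degeneracy of our games.

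\begin{corollary}\label{Cor:length}
Let $\Gamma$, $k$, and $\eps$ be as in Theorem~\ref{Thm:one} (with $k=0$) or Theorem~\ref{Thm:two}. Change each payoff by at most $\eps/2$. In the resulting game, every path of $k$-ordered profiles from a $k$-initial profile to a Nash equilibrium has length greater than $\eps(3^n-1)$, and its endpoint reveals $s^*$ as in the theorems.
\end{corollary}

With formulas of length polynomial in $n$, this gives games with at most $N$ actions per player in which all such paths have length $2^{N^{\Omega(1)}}$. A line segment of profiles has length at most four. Hence Lemke--Howson needs $2^{N^{\Omega(1)}}$ pivots from every label, throughout a ball of games of inverse polynomial radius.

\section{Discussion}\label{Sec:discussion}

A starting point cannot be left entirely free. If a method may choose any prior after reading the game, it may choose an equilibrium and stay there. So a restriction such as the sparsity in Theorem~\ref{Thm:two} is unavoidable. It also means that we do not cover every rule that derives a prior from the payoffs. In particular, we make no claim about the bicentric prior with which \citet{HS} define risk dominance.

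Drawing the prior or the bonus at random does not help. If its law is exchangeable and has no ties, it induces a uniformly random numbering of actions, and the following applies.

\begin{remark}\label{Rem:random}
For each integer $q\geq1$, the games in Theorems~\ref{Thm:one} and~\ref{Thm:two} can be enlarged by a factor polynomial in $|\Phi|$, $k$, and $q$, so that their conclusions hold for all but a fraction $1/q$ of the numberings of actions.
\end{remark}

Finally, our tolerance $\eps$ is inverse polynomial. We do not know whether ordered paths remain exponentially long under random perturbations of constant size. We also leave open whether a comparable axiom exists for other PPAD-complete problems, such as market equilibrium.

\section{Conclusion}\label{Sec:conclusion}

Following a path does not by itself make an equilibrium PSPACE-hard to compute, unless $\PNP=\mathrm{PSPACE}$. Following a path that respects payoffs in a weak ordinal sense does. The reason is that dominated actions can absorb whatever distinguishes one method from another, and can then make all methods carry out the same computation. A designer who wants a tractable selection, even between the two strict equilibria of a coordination game, must give up the ordinal condition or use the payoffs in another way, for instance by deleting dominated actions first.

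\section{Appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{Prop:unrestricted}}]
Fix an instance. Encode candidate solutions by the integers $0,\dots,D-1$, where $\log D$ is polynomial. Take the graph produced by any reduction to \textsc{End of Line}, and call its distinguished vertex $v_D$. Add vertices $v_{-1},v_0,\dots,v_{D-1}$, an arc $v_{-1}\to v_0$, and an arc $v_j\to v_{j+1}$ for each $j\in\{0,\dots,D-1\}$ that is \emph{not} a solution. Make $v_{-1}$ the distinguished vertex. Solutions can be verified in polynomial time, so the new graph is described by small circuits.

If $v_j$ with $j\geq0$ has exactly one incident arc, then $j$ or $j-1$ is a solution, and we decode $v_j$ as $j$ if possible and as $j-1$ otherwise. The remaining solutions of the new instance are solutions of the old one, and we decode them as before. This is a valid reduction. The path from $v_{-1}$ ends at $v_j$, where $j$ is the least solution, and binary search with an NP oracle finds this $j$.
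\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{Prop:methods}}]
Let $a<b$ lie outside the exceptional set, with $U_i(a|\sigma_{-i})>U_i(b|\sigma_{-i})$. Since $\theta_i(a)\geq\theta_i(b)$, we have $\rho_i(a)\geq\rho_i(b)$. Since also $\pi_i(a)\geq\pi_i(b)$, we have $\sigma_i(a)\geq\sigma_i(b)$.
\end{proof}

We prove Theorems~\ref{Thm:one} and~\ref{Thm:two} together. Fix $\Phi$ and $k\geq0$. For $r\in\{0,\dots,n\}$, let $V_r(b_1,\dots,b_r)\in\{0,1\}$ be the truth value of $Q_{r+1}b_{r+1}\cdots Q_nb_n\,\varphi$. Thus $V_n=\varphi$, and $V_0$ is the truth value of $\Phi$.

\subsection{A network that evaluates the formula}

A \emph{state} consists of an input $w\in[0,1]$ and a value $z_g\in[0,1]$ for each gate $g$. We often use the name of a gate for its value. Each gate has an affine function $L_g$ of the state, and we write $g=[L_g]$. Let $\gamma:=1/50$. A state is \emph{consistent} if, for each gate,
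\[L_g>\gamma\ \Longrightarrow\ z_g=1,\qquad L_g<-\gamma\ \Longrightarrow\ z_g=0.\]
Two states are \emph{adjacent} if no gate value differs by more than $\gamma$.

The first three gates are
\[c_{0,1}=[\tfrac7{10}-w],\qquad c_{0,2}=[\tfrac3{10}-w],\qquad\tau_1=[c_{0,1}-c_{0,2}-\tfrac12].\]
For each level $r\in\{1,\dots,n\}$ there are gates
\begin{align*}
c_{r,j}&=[\tau_r-\tfrac j6]\quad(j=1,\dots,5),&\tau_{r+1}&=[c_{r,1}-c_{r,3}+c_{r,5}-\tfrac12],\\
p_r&=[o_{r+1}+c_{r,2}-\tfrac12],&q_r&=[o_{r+1}-c_{r,2}-\tfrac12],\\
\ell_r&=[\ell_r+p_r+q_r-\tfrac32],&o_r&=[\ell_r+o_{r+1}-\kappa_r],
\end{align*}
where $\kappa_r=3/2$ if $Q_r=\forall$ and $\kappa_r=1/2$ if $Q_r=\exists$. We write $b_r$ for $c_{r,4}$. Finally, $o_{n+1}$ is the output of an acyclic circuit for $\varphi(b_1,\dots,b_n)$, built from gates $[g+h-\frac32]$, $[g+h-\frac12]$, and $[\frac12-g]$. These compute conjunction, disjunction, and negation exactly when their inputs are in $\{0,1\}$. The number of gates is $m=O(|\Phi|)$.

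Since $\gamma<1/20$, every consistent state has the following properties, for each level $r$.
\begin{itemize}
\item[(N1)] If $w\leq1/4$ or $w\geq3/4$, then $\tau_1=0$. If $w\in[2/5,3/5]$, then $\tau_1=1$.
\item[(N2)] If $\tau_r\in[0,1/12]\cup[7/12,3/4]$, then $\tau_{r+1}=0$.
\item[(N3)] If $\tau_r\in[1/4,5/12]$, then $\tau_{r+1}=1$ and $b_r=0$.
\item[(N4)] If $\tau_r=1$, then $\tau_{r+1}=1$ and $b_r=1$.
\item[(N5)] If $\tau_{r+1}>0$, then $b_1,\dots,b_r\in\{0,1\}$.
\end{itemize}
The first four are read off the definitions. For (N5), note that $\tau_{r+1}>0$ and (N2) give $\tau_r>0$ and $|\tau_r-4/6|>1/12$. Hence $b_r\in\{0,1\}$, and the argument can be repeated at level $r-1$.

A consistent state is \emph{sound at level $r$} if either $\tau_r<1/4$ or $\ell_r=V_r(b_1,\dots,b_{r-1},0)$. In the second case the right side is well defined by (N5). The state is \emph{sound} if it is consistent and sound at every level.

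\begin{lemma}\label{Lem:network}
\leavevmode
\begin{enumerate}
\item A consistent state with $\tau_1=0$ is sound.
\item In a sound state with $\tau_1=1$, we have $o_1=V_0$.
\item A consistent state that is adjacent to a sound state is sound.
\item A sequence of consistent states, each adjacent to the next, that takes $\tau_1$ from $0$ to $1$ has at least $3^n$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 holds because (N2) gives $\tau_r=0$ for every $r$.

For statement 2 we prove, by downward induction on $r\in\{1,\dots,n+1\}$, that in a consistent state that is sound at levels $r,\dots,n$,
\begin{equation}\label{Eq:output}
\tau_r=1\quad\Longrightarrow\quad o_r=V_{r-1}(b_1,\dots,b_{r-1}).
\end{equation}
For $r=n+1$ this follows from (N5). For $r\leq n$, (N4) and the induction hypothesis give $o_{r+1}=V_r(b_1,\dots,b_{r-1},1)$. Soundness gives $\ell_r=V_r(b_1,\dots,b_{r-1},0)$. The gate $o_r$ combines these two values as $Q_r$ prescribes.

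For statement 3, call the sound state old and the other state new. All symbols refer to the new state unless we say otherwise. We use downward induction on $r$. Suppose that the new state is sound at levels above $r$ and that $\tau_r\geq1/4$. Let $v:=V_r(b_1,\dots,b_{r-1},0)$. By (N3) and (\ref{Eq:output}),
\begin{equation}\label{Eq:data}
\tau_r\leq5/12\quad\Longrightarrow\quad o_{r+1}=v.
\end{equation}

\textbf{Case 1}: $\tau_r\leq7/24$. Then $c_{r,2}=0$, because $\gamma<1/24$. By (\ref{Eq:data}), $p_r=q_r=v$. Hence $\ell_r=v$.

\textbf{Case 2}: $\tau_r>7/24$. Then $\tau_r\geq1/4$ in the old state. By (N5), $b_1,\dots,b_{r-1}$ are in $\{0,1\}$ in both states, so by adjacency they agree. Thus $\ell_r=v$ in the old state, and $|\ell_r-v|\leq\gamma$ in the new one. Moreover, $v=1$ implies $p_r=1$, and $v=0$ implies $q_r=0$. For $\tau_r\leq5/12$ this follows from (\ref{Eq:data}), and for $\tau_r>5/12$ it follows from $c_{r,2}=1$. So $\ell_r+p_r+q_r-3/2$ is at least $1/2-\gamma$ if $v=1$, and at most $\gamma-1/2$ if $v=0$. Consistency gives $\ell_r=v$.

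For statement 4 we show, by downward induction, that taking $\tau_r$ from $0$ to $1$, or from $1$ to $0$, requires at least $3^{n+1-r}$ steps. This is clear for $r=n+1$. Let $r\leq n$. Reversing the sequence if necessary, suppose that $\tau_r$ goes from $0$ to $1$. Consider the first state, the first state with $\tau_r\geq1/4$, the first state with $\tau_r\geq7/12$, and the last state. They occur in this order. By adjacency and (N2)--(N4), the values of $\tau_{r+1}$ in them are $0,1,0,1$. Apply the induction hypothesis to each of the three stretches.
\end{proof}

\subsection{A game driven by one clock}

We define an auxiliary game $G$. Below, $g$ ranges over gates, $e$ over $\{0,1\}$, and the \emph{sign} $s$ over $\{+1,-1\}$.
\begin{itemize}
\item The set $R$ consists of the \emph{circuit rows} $(g,e,s)$ and two \emph{final rows} $s$. Player 1 also has a neutral row $\circ$, which is not in $R$ and for which she has no payoff.
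\item The set $C$ consists of the \emph{circuit columns} $(g,e,s,\mathrm{open})$ and $(g,e,s,\mathrm{closed})$ and two \emph{final columns} $s$.
\end{itemize}
Let $x$ be a distribution on $R\cup\{\circ\}$. Write $w:=x(\circ)$. Let $X_g^e$ be the probability of the rows $(g,e,\cdot)$, and $X_g:=X_g^0+X_g^1$. Let $\alpha$ be the probability of sign $+1$ minus the probability of sign $-1$, counting both circuit and final rows. For a distribution $y$ on $C$, define $Y_g^e$, $Y_g$, and $\beta$ in the same way, and let $f$ be the probability of the final columns.

For the two gates that read the input, let $\Lambda_g:=L_g(w)$. Every other gate has $L_g=\kappa+\sum_h\omega_hz_h$, with $|\kappa|\leq3/2$ and $\sum_h|\omega_h|\leq3$. For such a gate let $\Lambda_g:=\kappa X_g+\sum_h\omega_hX_h^1$. In all cases $|\Lambda_g|\leq5$. Set
\[M:=36000m,\qquad H:=40M,\qquad P:=2H,\qquad\eta:=1/(4000m).\]
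The payoffs are
\begin{align*}
u_1((g,e,s),y)&:=MY_g+e(Y_g^1-Y_g^0)+s\beta,\\
u_1(s,y)&:=H(2f-1)+s\beta,\\
u_2((g,e,s,\mathrm{closed}),x)&:=-MX_g+e\Lambda_g+s\alpha,\\
u_2((g,e,s,\mathrm{open}),x)&:=-MX_g+e\Lambda_g+s(X_{o_1}^1-X_{o_1}^0)+H(w-\tfrac12),\\
u_2(s,x)&:=H(\tfrac1{10}-w)+s\alpha.
\end{align*}
They are affine in the opponent's strategy, so they define payoff matrices. All entries lie in $[-P,P]$.

An action is \emph{used} if it has positive probability. A pair $(x,y)$ is a \emph{solution} if each used row in $R$ is within $\eta$ of the best row in $R$, and each used column is within $\eta$ of the best column.

Circuit rows pay between $-2$ and $M+2$. Closed columns pay between $-M-6$ and $6$. The payoff of an open column exceeds that of its closed twin by $H(w-1/2)$, up to an error of at most $2$. An open column pays at most $6$ when $w\leq1/2$. Since $H/20=2M$, every solution has the following properties.
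\begin{itemize}
\item[(G1)] If $w\geq3/20$, no final column is used. Hence $f=0$ and no final row is used.
\item[(G2)] If $w\leq1/20$, no circuit column is used. Hence $f=1$ and no circuit row is used.
\item[(G3)] If $w\geq11/20$, no closed column is used. If $w\leq2/5$, no open column is used.
\end{itemize}
The comparisons behind (G2) also show the following.
\begin{itemize}
\item[(G4)] Once $\circ$ is deleted, the final columns strictly dominate the circuit columns. Once these are deleted, the final rows strictly dominate the circuit rows. The remaining payoffs at $(s,s')$ are $H+ss'$ and $H/10+ss'$.
\end{itemize}

\begin{lemma}\label{Lem:simulation}
Let $(x,y)$ be a solution with $3/20\leq w\leq9/10$. Then $X_g\geq1/(20m)$ for each gate $g$, and the state with input $w$ and values $z_g:=X_g^1/X_g$ is consistent.
\end{lemma}

\begin{proof}
By (G1), $\sum_gX_g=1-w\geq1/10$ and $\sum_gY_g=1$. Compare a used action with the action obtained by replacing its first two coordinates $(g,e)$ with $(h,0)$. This gives, for all gates $g$ and $h$,
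\[Y_g>0\ \Longrightarrow\ X_g\leq X_h+6/M,\qquad X_g>0\ \Longrightarrow\ Y_g\geq Y_h-2/M.\]
Some $Y_h$ is at least $1/m$, so $X_g>0$ implies $Y_g\geq1/(2m)$. Apply this to a gate $g$ that maximizes $X_g$, for which $X_g\geq1/(10m)$. The first implication then shows that all the $X_h$ lie in $[X_g-6/M,X_g]$. Thus $X_h\geq1/(20m)$ and $Y_h\geq1/(2m)$ for every $h$.

Now let $g$ be a gate with $L_g>\gamma$. If $g$ reads the input, then $\Lambda_g=L_g>\eta$. Otherwise,
\[|\Lambda_g-X_gL_g|=\Big|\sum_h\omega_hz_h(X_h-X_g)\Big|\leq\frac{18}M=\frac1{2000m},\]
so $\Lambda_g>1/(1000m)-1/(2000m)>\eta$. In both cases a column $(g,0,\cdot,\cdot)$ is more than $\eta$ worse than its twin with $e=1$, so $Y_g^0=0$. Then $Y_g^1-Y_g^0=Y_g>\eta$, so $X_g^0=0$ and $z_g=1$. The case $L_g<-\gamma$ is symmetric.
\end{proof}

\begin{lemma}\label{Lem:clock}
Let $(x^t,y^t)$, $t=0,\dots,T$, be solutions with $\|x^{t+1}-x^t\|\leq\eta$. Suppose that $w^t\leq9/10$ for all $t$, that $w^0\geq3/4$, and that $w^T\leq1/20$. Then $T\geq3^n$. Moreover, $y^T$ uses only the final column $s^*$, and $x^T$ uses only $\circ$ and the final row $s^*$.
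\end{lemma}

\begin{proof}
When $w^t\geq3/20$, let $z^t$ be the state given by Lemma~\ref{Lem:simulation}. If $z^t$ and $z^{t+1}$ are both defined, each gate value changes by at most $2\eta\cdot20m=1/100$, so they are adjacent.

We claim that $z^t$ is sound whenever it is defined. If $w^t\geq3/4$ or $w^t\leq1/4$, this follows from (N1) and Lemma~\ref{Lem:network}.1. Otherwise $t\geq1$ and $w^{t-1}\geq1/4-\eta\geq3/20$, and the claim follows by induction on $t$ from Lemma~\ref{Lem:network}.3.

Next we claim that whenever $w^t\leq3/5$, all used columns and all used rows in $R$ have sign $s^*$. We again use induction on $t$. Suppose that $w^t\leq3/5$.

If an open column is used, then $w^t>2/5$ by (G3). By (N1) and Lemma~\ref{Lem:network}.2, $o_1=V_0$ in $z^t$. Hence $X_{o_1}^1-X_{o_1}^0=s^*X_{o_1}$. Changing the sign of an open column from $-s^*$ to $s^*$ gains $2X_{o_1}>\eta$. So each used open column has sign $s^*$.

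If a closed or final column is used, then $w^t<11/20$ by (G1) and (G3). Thus $t\geq1$ and $w^{t-1}\leq3/5$. By the induction hypothesis, $s^*\alpha^{t-1}=1-w^{t-1}\geq2/5$, so $s^*\alpha^t\geq2/5-\eta$. Changing the sign of a closed or final column from $-s^*$ to $s^*$ gains $2s^*\alpha^t>\eta$. So each such used column has sign $s^*$.

It follows that $\beta^t=s^*$, and therefore each used row in $R$ has sign $s^*$. This proves the second claim. Together with (G2), it gives the statement about $(x^T,y^T)$.

Finally, let $t$ be the first time with $w^t\leq3/5$. Then $w^t\geq2/5$, the states $z^0,\dots,z^t$ are defined, and by (N1) they take $\tau_1$ from $0$ to $1$. Lemma~\ref{Lem:network}.4 gives $T\geq t\geq3^n$.
\end{proof}

\subsection{Shadows}

We now define $\Gamma$, postponing the normalization of payoffs. Set
\[\delta:=\frac\eta{10P},\qquad W:=\frac{2P+2}\delta,\qquad J:=\max\{1,8kW\}.\]
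Let $\Z_J$ be the integers modulo $J$. The \emph{core} actions of player 1 are the elements of $(R\cup\{*\})\times\Z_J$, and those of player 2 are the elements of $(C\cup\{*\})\times\Z_J$. The second coordinate is the \emph{index}. Let $n_0$ be the larger of the two numbers of core actions, and set
\[K:=k+\frac{2n_0}\delta,\qquad\eps:=\frac\delta{16WJ^2n_0}.\]
Each core action has $K$ \emph{shadows}, which are further actions of the same player. Shadows receive smaller numbers than core actions.

Given a profile $\sigma$, let $I_i(j)$ be the probability that player $i$ chooses a core action with index $j$, and let $\hat I_i:=\max_jI_i(j)$. For $a\in R$ and $c\in C$, let
\[\bar x(a):=\sum_j\sigma_1(a,j),\qquad\bar y(c):=\sum_j\sigma_2(c,j).\]
Let $\bar x(\circ):=1-\sum_{a\in R}\bar x(a)$ and $d:=1-\sum_{c\in C}\bar y(c)$. Thus shadows and the actions $(*,j)$ count as neutral. Write $u_1(a,\bar y):=\sum_c\bar y(c)u_1(a,c)$. The payoffs of core actions are
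\begin{align*}
U_1((a,j)|\sigma_2)&:=u_1(a,\bar y)+I_2(j),\\
U_1((*,j)|\sigma_2)&:=-(P+1)+W\big(d+kI_2(j)\big)+I_2(j),\\
U_2((c,j)|\sigma_1)&:=u_2(c,\bar x)+I_1(j-1),\\
U_2((*,j)|\sigma_1)&:=-(P+1)+WkI_1(j-1)+I_1(j-1).
\end{align*}
A shadow pays $\delta/2$ less than its core action. All these expressions are affine in the opponent's strategy, so they define a game.

Progress along a walk is measured by
\[\mu(\sigma):=\min_{|E|\leq k}\sigma_1\big((R\times\Z_J)\setminus E\big).\]
Note that $|\mu(\sigma)-\mu(\sigma')|\leq\|\sigma-\sigma'\|$.

\begin{lemma}\label{Lem:counting}
Let $\sigma$ be $(k,\eps)$-ordered, with $\mu(\sigma)>\delta$. Then $\sigma$ is not $k$-initial. Moreover, $G$ has a solution $(x,y)$ with
\[\|x-\bar x\|\leq4\delta,\qquad\|y-\bar y\|\leq4\delta,\qquad|1-x(\circ)-\mu(\sigma)|\leq2\delta.\]
\end{lemma}

\begin{proof}
Fix the exempt sets. Call a core action that is not exempt \emph{good} if its payoff is within $\delta$ of that of the player's best core action, and \emph{bad} otherwise.

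Let $b$ be a bad action of player $i$. Each shadow of the best core action precedes $b$ and is better than $b$ by more than $\delta/2\geq\eps$. At least $K-k$ of these shadows are not exempt, and one of them has probability at most $1/(K-k)$. Hence
\[\sigma_i(b)\leq\frac1{K-k}+\eps\leq\frac\delta{n_0}.\]
So each player's bad actions have total probability at most $\delta$.

Since $\mu(\sigma)>\delta$, some action $(a,j)$ with $a\in R$ is good. Compare it with $(*,j')$, where $I_2(j')=\hat I_2$. We obtain $W(d+k\hat I_2)-(2P+1)\leq\delta$, and so $d+k\hat I_2\leq\delta$. Any $k$ core actions of player 2 have total probability at most $k\hat I_2$. Therefore
\begin{equation}\label{Eq:spread}
\sigma_2\big((C\times\Z_J)\setminus E\big)\geq1-\delta\quad\text{whenever }|E|\leq k.
\end{equation}
In particular, the good actions in $C\times\Z_J$ have probability at least $1-2\delta>0$. Comparing one of them with the best action $(*,j')$ of player 2 gives, in the same way, $k\hat I_1\leq\delta$. Thus the good actions in $R\times\Z_J$ carry all but at most $2\delta$ of the probability of $R\times\Z_J$. Also, $\mu(\sigma)$ is at most $\delta$ below that probability.

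For $a\in R$, let $x(a)$ be the total probability of the good actions $(a,j)$, and give the remaining probability to $\circ$. For $c\in C$, let $y(c)$ be proportional to the total probability of the good actions $(c,j)$. The three inequalities in the lemma follow from the preceding paragraph.

Suppose that $x(a)>0$ with $a\in R$. Then some $(a,j)$ is good. Comparing it with $(a',j)$ gives $u_1(a,\bar y)\geq u_1(a',\bar y)-\delta$ for each $a'\in R$. Replacing $\bar y$ with $y$ changes each payoff by at most $4P\delta$. So $a$ is within $\delta+8P\delta\leq\eta$ of the best row against $y$. The same argument applies to the used columns. Hence $(x,y)$ is a solution.

Finally, suppose that $\sigma_i$ is nonincreasing outside a set $E$ with $|E|\leq k$. Each core action outside $E$ is preceded by at least $K-k$ actions outside $E$, so its probability is at most $1/(K-k)$. These core actions then have total probability at most $\delta/2$. For $i=1$ this contradicts $\mu(\sigma)>\delta$, and for $i=2$ it contradicts (\ref{Eq:spread}).
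\end{proof}

\begin{lemma}\label{Lem:end}
If $\sigma$ is an $\eps$-Nash equilibrium of $\Gamma$, then $\mu(\sigma)\geq1-\delta$. If $\sigma$ is a Nash equilibrium, then it uses no shadow and no action $(*,j)$, and $I_1$ and $I_2$ are uniform.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $\zeta$-Nash equilibrium, where $0\leq\zeta\leq\eps$. Each player's shadows have total probability at most $2\zeta/\delta\leq1/2$. Hence $\hat I_i\geq1/(2J)$. Deviations that change only the index show that, for each $j$,
\[I_1(j)\big(\hat I_2-I_2(j)\big)\leq\zeta,\qquad I_2(j)\big(\hat I_1-I_1(j-1)\big)\leq\zeta.\]
Note that $4J\zeta\leq1/(4J)$. So if $I_1(j)\geq1/(4J)$, then $I_2(j)\geq\hat I_2-4J\zeta\geq1/(4J)$, and in turn $I_1(j-1)\geq\hat I_1-4J\zeta\geq1/(4J)$. Starting at a maximizer of $I_1$ and going around $\Z_J$, we get
\[I_i(j)\geq\hat I_i-4J\zeta\quad\text{for all }i\text{ and }j.\]
Summing over $j$ gives $\hat I_i\leq2/J$, and hence $Wk\hat I_i\leq1/4$.

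For player 2, the action $(*,j)$ is thus at least $3/4$ worse than any $(c,j)$. Her actions $(*,j)$ have total probability at most $2\zeta$, so $d\leq4\zeta/\delta\leq1/(4W)$. For player 1, the action $(*,j)$ is then at least $1/2$ worse than any $(a,j)$. Her actions $(*,j)$ also have total probability at most $2\zeta$. Therefore
\[\mu(\sigma)\geq1-4\zeta/\delta-k\hat I_1\geq1-1/(2W)\geq1-\delta.\]
Taking $\zeta=\eps$ gives the first statement. Taking $\zeta=0$ in the bounds above gives the second.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorems~\ref{Thm:one} and~\ref{Thm:two}}]
Let $F_i^s$ consist of player $i$'s actions $(s,j)$, $j\in\Z_J$, whose first coordinate is the final row or column $s$. For $k=0$ we have $J=1$, and $F_i^s$ is the single action that Theorem~\ref{Thm:one} calls $s$.

\textbf{Statement 1 for $k=0$.} In the first round, delete all shadows and player 2's action $*$. Now $d=0$, so in the second round we can delete player 1's action $*$. What remains is $G$ without $\circ$, with $1$ added to all payoffs. By (G4), two more rounds leave the coordination game.

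\textbf{Statement 1 for $k\geq1$.} By Lemma~\ref{Lem:end}, in a Nash equilibrium only actions in $R\times\Z_J$ and $C\times\Z_J$ are used, and the index terms are constant. So $(\bar x,\bar y)$ is a Nash equilibrium of $G$ without $\circ$. By (G4), it is one of the three equilibria of the coordination game. If it is $(s,s)$, uniformity of the indices determines $\sigma$. Conversely, uniform play on $F_1^s$ and $F_2^s$ is an equilibrium: the index terms are constant, $(s,s)$ is an equilibrium of $G$ without $\circ$, and the actions $(*,j)$ are inferior because $d=0$ and $Wk/J<1$.

\textbf{Statement 2.} Let $\sigma^0,\dots,\sigma^T$ be a $(k,\eps)$-walk. By Lemma~\ref{Lem:counting}, $\mu(\sigma^0)\leq\delta$. By Lemma~\ref{Lem:end}, $\mu(\sigma^T)\geq1-\delta$. Let $t_0$ be the last time with $\mu(\sigma^{t_0})<1/5$. For each $t\geq t_0$ we have $\mu(\sigma^t)\geq1/5-\eps>\delta$, so Lemma~\ref{Lem:counting} provides a solution $(x^t,y^t)$. These solutions satisfy
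\[w^t\leq\tfrac45+3\delta\leq\tfrac9{10},\qquad w^{t_0}\geq\tfrac45-2\delta\geq\tfrac34,\qquad w^T\leq3\delta\leq\tfrac1{20},\]
and $\|x^{t+1}-x^t\|\leq\eps+8\delta\leq\eta$. By Lemma~\ref{Lem:clock}, $T-t_0\geq3^n$, the final column $s^*$ has probability one in $y^T$, and the final row $s^*$ has probability at least $1-3\delta$ in $x^T$. Hence $\sigma_i^T(F_i^{s^*})\geq1-7\delta\geq9/10$ for both players.

\textbf{Size and normalization.} The numbers of actions, $1/\eps$, and the absolute values of the payoffs are bounded by a polynomial in $|\Phi|$ and $k$, and the game can be written down in polynomial time. Let $Z\geq1$ be a polynomially bounded integer that bounds the absolute values of the payoffs. Divide all payoffs by $Z$ and replace $\eps$ with $\eps/Z$. Dominance and equilibria are unchanged, and each $(k,\eps/Z)$-walk of the rescaled game is a $(k,\eps)$-walk of the original game.
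\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor:hard}}]
Any two points of a connected set of profiles can be joined by a finite sequence in the set with steps of length at most $\eps$. So the output of a $k$-ordered method is the last profile of a $(k,\eps)$-walk. In the games of Theorems~\ref{Thm:one} and~\ref{Thm:two} it reveals whether $\Phi$ is true.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{Prop:complete}}]
Hardness follows as in Corollary~\ref{Cor:hard}. For the other claims it suffices to find a Nash equilibrium in the component $O$ of the centroid within the set of $0$-ordered profiles. That set is closed, so $O$ is compact.

We use the theorem of \citet{Browder}: if $\Sigma$ is a nonempty compact convex subset of a Euclidean space and $\Psi:[0,1]\times\Sigma\to\Sigma$ is continuous, then $\{(t,\sigma):\Psi(t,\sigma)=\sigma\}$ has a connected subset that meets both $\{0\}\times\Sigma$ and $\{1\}\times\Sigma$. Fix $\lambda>0$, and let $\Psi(t,\sigma)$ give each action $a$ of player $i$ a probability proportional to $\exp(t\lambda U_i(a|\sigma_{-i}))$. All fixed points are $0$-ordered, and at $t=0$ the only one is the centroid. So $O$ contains a fixed point for $t=1$. As $\lambda\to\infty$, any accumulation point of these fixed points gives probability zero to actions that are not best responses. It is a Nash equilibrium in $O$.

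A profile is $0$-ordered if and only if, for each player $i$ and each pair $a<b$, either $U_i(a|\sigma_{-i})\leq U_i(b|\sigma_{-i})$ or $\sigma_i(b)\leq\sigma_i(a)$. With two players both conditions are linear. Each way of choosing one condition per pair defines a polytope, and the union of these polytopes is the set of $0$-ordered profiles. Add to this family the centroid and, for each pair of sets of actions, the polytope of profiles supported on these sets in which all their actions are best responses. The latter polytopes make up the Nash equilibria.

Each member of the family has a name of polynomial length, and linear programming decides whether two members intersect. Two nonempty members lie in the same component if and only if they are linked in the intersection graph. Reachability in this graph can be decided in polynomial space \citep{Savitch}. We enumerate the Nash polytopes until we find one that is linked to the centroid, and output a point of it.
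\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor:length}}]
The perturbation changes each difference of expected payoffs by at most $\eps$. So a $k$-ordered profile of the perturbed game is $(k,\eps)$-ordered in $\Gamma$, and a Nash equilibrium of the perturbed game is an $\eps$-Nash equilibrium of $\Gamma$. Any path as in the statement therefore contains a $(k,\eps)$-walk of $\Gamma$ with the same endpoints. If the path has finite length $\ell$, the walk can be chosen with at most $\lceil\ell/\eps\rceil$ steps. Statement 2 of the theorems gives both claims.
\end{proof}

\begin{proof}[\textbf{Proof of Remark~\ref{Rem:random}}]
The numbering enters only in Lemma~\ref{Lem:counting}, and only through this property: each core action is preceded by at least $K$ shadows of each core action of the same player. Give each core action $K':=2qn_0^2K$ shadows, leaving all other parameters unchanged. Under a uniformly random numbering, a given core action is preceded by fewer than $K$ of $K'$ given shadows with probability $K/(K'+1)$. There are at most $2n_0^2$ pairs of core actions to consider. So the property fails with probability less than $1/q$.
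\end{proof}

\end{document}
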